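\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{assumption}{Assumption}

\begin{document}

\title[Products of elliptic curves that are not Jacobians]
      {Products of isogenous elliptic curves\\ that are not Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a complex elliptic curve with transcendental $j$-invariant, and let $G_1,\ldots,G_g$ be subgroups of a finite cyclic subgroup of~$E$. We prove that if $g\ge4$ then $E/G_1\times\cdots\times E/G_g$ is not isomorphic to the Jacobian of a curve. In particular, no variety $E^a\times F^b$ with $F$ isogenous to $E$ and $a+b\ge4$ is a Jacobian. The bound on $g$ is best possible, and it settles in every genus the Coleman--Oort problem for the copies of $X_0(N)$ that parametrize such products. More generally, we find all positive definite real matrices $Y$ for which the period matrix $\tau Y$ lies in the Torelli locus for every~$\tau$. The proof passes from the Jacobian to a plane domain, and shows that the capacity matrix of a domain with five or more boundary circles cannot be rescaled indefinitely.
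\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

In 1993, Ekedahl and Serre~\cite{EkedahlSerre} asked which genera occur for complex curves whose Jacobians are isogenous to products of elliptic curves, and whether in genus greater than $3$ a Jacobian can be \emph{isomorphic} to such a product. In genus $2$ and $3$ there are one-parameter families of Jacobians of the second kind, with modular curves as their bases~\cite{Kani,Lange}. Beauville~\cite{Beauville} gave examples in genus $4$ and~$10$, but their elliptic factors have complex multiplication. One would like to know whether any \emph{families} exist beyond genus~$3$.

A nonconstant family of Jacobians isogenous to the $g$-th power of a varying elliptic curve traces out a Shimura curve in the moduli space $\calA_g$, so this question belongs to the circle of the Coleman--Oort conjecture~\cite{MoonenOort}. Such families were studied by Viehweg and Zuo~\cite{ViehwegZuo} and by Kukulies~\cite{Kukulies}. Lu and Zuo~\cite[Thm.~A]{LuZuo} give the bound $g\le11$ for them (see also the remarks on that paper in~\cite{BHPS}). A recent preprint of Chen~\cite[Thm.~1.3]{Chen} gives the bound $g<1000$ for all Shimura curves.

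Better bounds are available when the family of curves is defined over an unramified cover of the Shimura curve; for the families we are discussing one then has $g\le3$, by~\cite[Thm.~4.1]{Chen}. In general, however, one must pass to a double cover that ramifies at hyperelliptic fibers, and the surface inequalities used in these papers become weaker. Nor can genus $4$ be handled by an argument that applies to all Shimura curves, because Bouchet, Hanselman, Pieper, and Schiavone~\cite{BHPS} have found two Shimura curves of genus-$4$ Jacobians that attain the Arakelov bound.

In this paper we obtain the optimal bound for the families attached to the modular curves $X_0(N)$, with no hypothesis on $N$ or on ramification. We say that an abelian variety is a \emph{cyclic product of level $N$ on~$E$} if it is isomorphic, without regard to polarizations, to
$$E/G_1\times\cdots\times E/G_g,$$
where $E$ is an elliptic curve and the $G_i$ are subgroups of a single cyclic subgroup of $E$ of order~$N$.

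\begin{thm}
\label{T-products}
Suppose $g\ge4$.
\begin{itemize}
\item[(a)] If $E$ is a complex elliptic curve with transcendental $j$-invariant, then no $g$-dimensional cyclic product on $E$ is isomorphic to the Jacobian of a curve.
\item[(b)] For every $N$, only finitely many curves of genus $g$ have a Jacobian that is a cyclic product of level $N$ on an elliptic curve without complex multiplication.
\end{itemize}
\end{thm}

Both statements fail for $g=2$ and $g=3$. Two cases of the theorem can be stated without reference to cyclic products.

\begin{cor}
\label{C-products}
Let $E_1,\ldots,E_g$ be complex elliptic curves, with $g\ge4$ and with $j(E_1)$ transcendental. Suppose that either
\begin{itemize}
\item[(a)] the $E_i$ fall into at most two isomorphism classes, or
\item[(b)] every two of the $E_i$ are related by an isogeny of squarefree degree.
\end{itemize}
Then $E_1\times\cdots\times E_g$ is not isomorphic to the Jacobian of a curve.
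\end{cor}

In the absence of complex multiplication, a principally polarized cyclic product has a period matrix of the form $\tau Y$, where $\tau$ is a scalar and $Y$ is a positive definite integer matrix. Our method makes no use of the integrality of~$Y$. Let $A_Z$ denote the principally polarized abelian variety with period matrix $Z$, and let $\calT_g$ denote the closure in $\calA_g$ of the locus of Jacobians.

\begin{thm}
\label{T-rays}
Let $Y$ be a positive definite real symmetric $g\times g$ matrix.
\begin{itemize}
\item[(a)] Suppose $g\ge4$. Then $A_{iyY}$ is not a Jacobian when $y$ is a sufficiently large real number, and the set of $\tau$ for which $A_{\tau Y}$ is a Jacobian is a discrete subset of the upper half-plane.
\item[(b)] The variety $A_{\tau Y}$ lies in $\calT_g$ for every $\tau$ if and only if $Y$ is equivalent under $\GL_g(\Z)$ to a block-diagonal matrix whose blocks have size at most~$3$.
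\end{itemize}
\end{thm}

For $g=4$, part (b) says when the Schottky form vanishes identically on the matrices~$\tau Y$. Restrictions of this kind were used by Poor and Yuen~\cite{PoorYuen}, for particular matrices $Y$, to compute spaces of Siegel modular forms. The result can also be phrased in terms of Witt's two even unimodular lattices of rank~$16$. Their Siegel theta series agree in degree at most~$3$ (see~\cite{Kneser}), so they still have equal theta series after being tensored with any lattice of rank at most~$3$. In rank $4$ this happens only for the obvious reason.

\begin{cor}
\label{C-Witt}
Let $L$ be a Euclidean lattice of rank~$4$. Then $(E_8\oplus E_8)\otimes L$ and $D_{16}^+\otimes L$ have the same theta series if and only if $L$ is an orthogonal direct sum of lattices of smaller rank.
\end{cor}

Theorem~\ref{T-rays} rests on a fact about plane domains. By a \emph{circle domain} we mean the complement $D$ in the Riemann sphere of finitely many disjoint closed round discs $\Delta_0,\ldots,\Delta_g$, none of them a point. Let $\Gamma_j$ be the boundary of $\Delta_j$, and let $u_j$ be the harmonic function on $D$ that equals $1$ on $\Gamma_j$ and $0$ on the other boundary circles. The \emph{capacity matrix} $K(D)$ is the matrix with entries
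$$K_{jk}=\int_D\nabla u_j\cdot\nabla u_k,\qquad 0\le j,k\le g.$$

\begin{thm}
\label{T-capacity}
Let $K_0$ be a real square matrix of size at least~$5$. Then the set of positive numbers $t$ for which $tK_0$ is the capacity matrix of a circle domain is bounded away from $0$ and from~$\infty$.
\end{thm}

We stress that we do not settle the question for \emph{all} abelian varieties isogenous to $E^g$, or even for all products of curves isogenous to~$E$. The remaining families have period matrices $\tau Y+B$ with $B$ rational and not integral, and our argument does not apply to them.

In Section~\ref{S-proofs} we deduce Theorems~\ref{T-products} and~\ref{T-rays} and their corollaries from Theorem~\ref{T-capacity}. The link is the classical description of real curves with the largest possible number of ovals. The two halves of Theorem~\ref{T-capacity} need different arguments. In Section~\ref{S-large} we bound $t$ from above, using a quantitative form of the fact that five discs cannot be mutually tangent. In Section~\ref{S-small} we bound $t$ from below by studying the cross-ratios of five shrinking discs.

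\subsubsection*{Notation}
We work over $\C$, and our curves are smooth, projective, and connected. We write $\HH$ for the upper half-plane. If $Z$ is a symmetric $g\times g$ matrix with positive definite imaginary part, then $A_Z$ is the torus $\C^g/(\Z^g+Z\Z^g)$, polarized by the Hermitian form $H(v,w)=v^T(\im Z)^{-1}\overline{w}$. When we say that $A_Z$ is a Jacobian we mean that it is one as a polarized variety. The points of $\calT_g$ are the polarized products of Jacobians, and the Jacobians are the indecomposable ones among them. We call a positive definite matrix \emph{decomposable} if it is $\GL_g(\Z)$-equivalent to a block-diagonal matrix with more than one block. Finally, $\partial_n$ is the derivative along the outward normal of a domain.

\section{Proofs of Theorems~{\rm\ref{T-products}} and~{\rm\ref{T-rays}}}
\label{S-proofs}

Throughout this section we take Theorem~\ref{T-capacity} for granted; its proof in Sections~\ref{S-large} and~\ref{S-small} uses only the following elementary remarks on capacity matrices. By Green's formula,
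\begin{equation}
\label{EQ-flux}
K_{jk}=\int_{\Gamma_k}\partial_nu_j.
\end{equation}
The $u_j$ sum to $1$, so the rows of $K(D)$ sum to~$0$. Since $0<u_j<1$ on $D$, Hopf's lemma shows that $\partial_nu_j$ is positive on $\Gamma_j$ and negative on the other boundary circles. Thus
\begin{equation}
\label{EQ-negative}
K_{jk}<0\quad\text{whenever $j\ne k$}.
\end{equation}
For a real vector $x=(x_0,\ldots,x_g)$ we have
\begin{equation}
\label{EQ-Selling}
x^TK(D)x=\sum_{j<k}(-K_{jk})(x_j-x_k)^2,
\end{equation}
so the kernel of $K(D)$ consists of the constant vectors.

Our first lemma is classical in substance (compare~\cite{GrossHarris}). We give a proof because the sign in the exponent matters to us.

\begin{lem}
\label{L-double}
Suppose $g\ge2$, and suppose $Y$ is a positive definite real matrix for which $A_{iY}$ is a Jacobian. Then there are a circle domain $D$ with $g+1$ boundary circles, a sign $\epsilon=\pm1$, and a basis $v_1,\ldots,v_g$ of $\Z^g$ such that
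$$K_{jk}=2\,v_j^TY^{\epsilon}v_k\qquad\text{for $0\le j,k\le g$},$$
where $v_0=-(v_1+\cdots+v_g)$. Moreover, each $v_k$ is a shortest vector in its class modulo $2\Z^g$ for the form~$Y^\epsilon$.
\end{lem}

\begin{proof}
Say $A_{iY}=\Jac C$, and identify $H_1(C,\Z)$ with $\Z^g\oplus iY\Z^g$. Complex conjugation $c$ acts on the two summands as $1$ and $-1$, and it satisfies $H(cv,cw)=\overline{H(v,w)}$. It therefore gives an isomorphism of polarized varieties from $\Jac C$ to the Jacobian of the conjugate curve. The precise form of Torelli's theorem~\cite[Thm.~12.1]{Milne} provides an antiholomorphic automorphism $\sigma$ of $C$ that acts on homology as $c$ or as~$-c$. The automorphism $\sigma^2$ acts trivially on homology, so $\sigma$ is an involution.

For either sign, the fixed locus of $\sigma$ on $\Jac C$ has $2^g$ components. If a real curve has $n>0$ ovals then the real locus of its Jacobian has $2^{n-1}$ components, and if it has no ovals then that locus has at most two~\cite[\S3]{GrossHarris}. So $\sigma$ fixes $g+1$ circles on~$C$. These circles cut $C$ into two halves, and a count of Euler characteristics shows that each half has genus~$0$. By Koebe's theorem~\cite[Ch.~15, \S7]{Conway} one half is conformally equivalent to a circle domain $D$, and $C$ is the double of~$D$.

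Extend $u_j$ to the other half of $C$ by requiring that $u_j\circ\sigma=-u_j$. The extended function jumps by $2$ across $\Gamma_j$ and is continuous across the other ovals. By the reflection principle, $du_j$ extends to a harmonic $1$-form $\alpha_j$ on~$C$. If we orient the ovals as the boundary of $D$, then $\alpha_j/2$ is the harmonic Poincar\'e dual of $\Gamma_j$, up to a sign that does not depend on~$j$. The real part of the canonical polarization is the $L^2$ inner product of harmonic duals, so
$$\re H(\Gamma_j,\Gamma_k)=\frac14\int_C\alpha_j\wedge{*\alpha_k}=\frac12K_{jk}.$$

The classes $\Gamma_1,\ldots,\Gamma_g$ are fixed by $\sigma$. They span a primitive sublattice of rank $g$, because the doubles of arcs joining $\Gamma_0$ to the other circles are dual to them. Hence they form a basis of the $\sigma$-invariant sublattice, and $\Gamma_0$ is the negative of their sum. The invariant sublattice is $\Z^g$ or $iY\Z^g$, and the Gram matrices of $H$ on these lattices are $Y^{-1}$ and~$Y$. This proves the first statement.

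The second is the usual argument for an obtuse superbase (see~\cite{ConwaySloane}). A vector congruent to $v_k$ modulo $2\Z^g$ can be written $\sum x_jv_j$ with $x_k$ odd and the other $x_j$ even. By~\eqref{EQ-negative} and~\eqref{EQ-Selling} we then have $x^TK(D)x\ge\sum_{j\ne k}(-K_{jk})=K_{kk}$.
\end{proof}

\begin{lem}
\label{L-indecomposable}
If $Y$ is indecomposable, then the polarized variety $A_{\tau Y}$ is indecomposable for all but countably many $\tau\in\HH$.
\end{lem}

\begin{proof}
An endomorphism of $A_{\tau Y}$ is a complex matrix $M$ such that $M=a+\tau Yc$ and $\tau MY=b+\tau Yd$ for some integer matrices $a,b,c,d$. These equations give
$$\tau^2YcY+\tau(aY-Yd)-b=0.$$
Only countably many $\tau$ satisfy an equation of this form with $c\ne0$. For every other $\tau$, all endomorphisms are integer matrices. A decomposition of $A_{\tau Y}$ then gives a nontrivial integer idempotent that is self-adjoint for the form $Y^{-1}$. In that case $Y^{-1}$ is decomposable, and so is~$Y$.
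\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-rays}}]
Suppose $g\ge4$, and suppose $A_{iyY}$ is a Jacobian for a sequence of values of $y$ tending to infinity. Apply Lemma~\ref{L-double} to each matrix~$yY$. The vectors $v_k$ that it produces are shortest in their classes modulo $2\Z^g$ for $Y$ or for $Y^{-1}$, so they lie in a finite set that does not depend on~$y$. On a subsequence, then, $\epsilon$ and the $v_k$ are constant. We obtain circle domains with $g+1\ge5$ boundary circles whose capacity matrices are $y^\epsilon K_0$ for a fixed $K_0$, contrary to Theorem~\ref{T-capacity}.

Let $S$ be the set of $\tau\in\HH$ with $A_{\tau Y}\in\calT_g$, and let $S'$ be the set of $\tau$ for which $A_{\tau Y}$ is decomposable. Each is the inverse image of a closed subvariety of $\calA_g$, so each is either all of $\HH$ or a closed discrete subset. The Jacobians correspond to the points of $S\setminus S'$. If $S=\HH$ and $S'$ is discrete, then $S\setminus S'$ contains $iy$ for arbitrarily large $y$, which we have just excluded. So either $S$ is discrete or $S\setminus S'$ is empty. This proves~(a).

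For (b) we may assume that $Y$ is block-diagonal with indecomposable blocks $Y_k$, so that $A_{\tau Y}=\prod A_{\tau Y_k}$. Every principally polarized variety of dimension at most $3$ is a product of Jacobians~\cite{OortUeno}, and this gives one implication. Conversely, suppose $A_{\tau Y}$ is always a product of Jacobians. A principally polarized variety has a unique decomposition into indecomposable factors, so Lemma~\ref{L-indecomposable} shows that each $A_{\tau Y_k}$ is a Jacobian for all but countably many~$\tau$. By (a), each $Y_k$ has size at most~$3$.
\end{proof}

Next we relate cyclic products to the matrices~$\tau Y$.

\begin{lem}
\label{L-period}
Let $A$ be a $g$-dimensional cyclic product of level $N$ on an elliptic curve $E$ without complex multiplication, and suppose $A$ is given a principal polarization. Then $A\cong A_{\tau Y}$ as polarized varieties, where $E\cong\C/(\Z+\tau\Z)$ and where $Y$ is a positive definite matrix such that $Y$ and $NY^{-1}$ have integer entries.
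\end{lem}

\begin{proof}
Choose $\tau=x+iy$ so that $E=\C/(\Z+\tau\Z)$ and so that the cyclic subgroup of order $N$ is generated by~$1/N$. The quotient of $E$ by the subgroup generated by $1/n$ is isomorphic to $\C/(\Z+n\tau\Z)$. Thus $A=\C^g/(\Z^g+\tau Q\Z^g)$, where $Q$ is a diagonal matrix whose diagonal entries are positive divisors of~$N$.

Write the matrix of the polarization as $S+iT$, with $S$ real symmetric and $T$ real alternating. The imaginary part of the polarization is integral on the lattice, so the matrices $T$, $|\tau|^2T$, and $yS+xT$ are rational. The alternating part $xT$ of the last of these is rational as well. If $T$ were nonzero then $x$ and $|\tau|^2$ would be rational, and $E$ would have complex multiplication. So $T=0$.

The sublattices $\Z^g$ and $\tau Q\Z^g$ are now isotropic, and the pairing between them has matrix $P=yQS$. The polarization is principal, so $P\in\GL_g(\Z)$. Set $Y=(yS)^{-1}=P^{-1}Q$. This matrix is symmetric, so it also equals $Q(P^{-1})^T$, and therefore $Y\Z^g=Q\Z^g$. Since $S=(\im\tau Y)^{-1}$, we have $A=A_{\tau Y}$. The integrality statements follow from the inclusions $N\Z^g\subseteq Y\Z^g\subseteq\Z^g$.
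\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-products}}]
There are only countably many integer matrices~$Y$. So Lemma~\ref{L-period} and Theorem~\ref{T-rays}(a) show that only countably many elliptic curves without complex multiplication have a $g$-dimensional cyclic product that is a Jacobian. The set of $j$-invariants of these curves is stable under the field automorphisms of $\C$, and these automorphisms act transitively on the transcendental numbers. This proves~(a).

Now fix~$N$. The matrices $Y$ of Lemma~\ref{L-period} have determinant at most $N^g$, so they lie in finitely many classes under $\GL_g(\Z)$. Fix one such~$Y$. If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ lies in $\Gamma_0(N)$, then
$$\begin{pmatrix}aI&bY\\cY^{-1}&dI\end{pmatrix}$$
lies in $\Sp_{2g}(\Z)$ and takes $\tau Y$ to $(\gamma\tau)Y$. Thus $\tau\mapsto A_{\tau Y}$ defines a map from $\Gamma_0(N)\backslash\HH$ to $\calA_g$, which is algebraic by Borel's theorem~\cite{Borel}. The inverse image of the locus of Jacobians is constructible, and it is countable by Theorem~\ref{T-rays}(a), so it is finite. Statement (b) now follows from Torelli's theorem.
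\end{proof}

To see that the bound $g\ge4$ is sharp, let $Y$ be a Gram matrix of the root lattice $A_2$ or~$A_3$. By Lemma~\ref{L-indecomposable} and Theorem~\ref{T-rays}(b), the variety $A_{\tau Y}$ is a Jacobian for all but countably many~$\tau$. The Smith normal form of $Y$ shows that $A_{\tau Y}$ is isomorphic to $E^{g-1}\times E/G$, with $G$ cyclic of order~$g+1$.

\begin{proof}[Proof of Corollary~{\rm\ref{C-products}}]
Suppose the product is a Jacobian. The $E_i$ must all be isogenous, since otherwise every polarization on the product would be decomposable. Thus each group $\Hom(E_i,E_j)$ is infinite cyclic. Let $G_i$ be the kernel of a generator of $\Hom(E_1,E_i)$; it is a cyclic group. In case (a) at most one nontrivial group occurs among the~$G_i$.

In case (b) each $G_i$ has squarefree order. Suppose $G_i$ and $G_j$ contained different subgroups of prime order~$\ell$. Then the $\ell$-part of the kernel of the composition $E_i\to E_1\to E_j$ would be cyclic of order $\ell^2$, and $\ell^2$ would divide the degree of every isogeny from $E_i$ to~$E_j$. So in both cases the $G_i$ generate a cyclic group, and we contradict Theorem~\ref{T-products}(a).
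\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C-Witt}}]
Let $Y$ be a Gram matrix of~$L$. For every lattice $M$, the value at $\tau$ of the theta series of $M\otimes L$ is the value at $\tau Y$ of the degree-$4$ Siegel theta series of~$M$. Igusa~\cite{Igusa:forms,Igusa:divisor} showed that the degree-$4$ theta series of $E_8\oplus E_8$ and $D_{16}^+$ differ by a nonzero multiple of the Schottky form, and that the zero locus of this form is~$\calT_4$. Now apply Theorem~\ref{T-rays}(b).
\end{proof}

\section{An argument on inversive distances}
\label{S-large}

In this section we prove the upper bound in Theorem~\ref{T-capacity}.

Given two disjoint closed discs $\Delta_j$ and $\Delta_k$, we can choose a coordinate on the sphere so that $\Delta_k=\{|z|\le1\}$ and $\Delta_j=\{|z|\ge R\}$, with $R>1$. The \emph{inversive distance} between the discs is $\delta_{jk}=(R+R^{-1})/2$.

We will need the standard linear description of this number. A closed disc can be written uniquely as
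$$\{z: a|z|^2+2\re(\overline{b}z)+d\le0\},\qquad\text{with $a,d\in\R$, $b\in\C$, and $|b|^2-ad=1$}.$$
The triples $(a,b,d)$ form a real vector space of dimension $4$, on which $\SL_2(\C)$ acts by isometries of the quadratic form $|b|^2-ad$. In the coordinate above, $\Delta_k$ and $\Delta_j$ correspond to $(1,0,-1)$ and $(-1/R,0,R)$. Thus the inner product of the vectors of two disjoint discs is~$-\delta_{jk}$.

\begin{prop}
\label{P-large}
If $D$ is a circle domain with at least five boundary circles, then there are indices $j\ne k$ such that
$$0<-K_{jk}\le\frac{2\pi}{\arccosh(3/2)}.$$
\end{prop}

\begin{proof}
The Gram matrix of the vectors of five of the discs is singular, because the vectors lie in a space of dimension~$4$. This Gram matrix is $2I-J-M$, where $J$ is the matrix of ones and where $M$ has diagonal entries $0$ and off-diagonal entries $\delta_{jk}-1>0$. The eigenvalues of $2I-J$ are $2$ and $-3$, so the operator norm of $M$ is at least~$2$. Some row of $M$ therefore has sum at least $2$, and so $\delta_{jk}\ge3/2$ for some $j\ne k$.

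For this pair, choose a coordinate as above and let $U=\log|z|/\log R$. We have $u_j\le U$ on the boundary of $D$, and hence on all of~$D$. Both functions vanish on $\Gamma_k$, so $-\partial_nu_j\le-\partial_nU$ there. By~\eqref{EQ-flux},
$$-K_{jk}\le\frac{2\pi}{\log R}=\frac{2\pi}{\arccosh\delta_{jk}}\le\frac{2\pi}{\arccosh(3/2)}.$$
The positivity of $-K_{jk}$ is~\eqref{EQ-negative}.
\end{proof}

Suppose $K_0$ has size at least $5$ and some positive multiple of $K_0$ is a capacity matrix. By~\eqref{EQ-negative}, every off-diagonal entry of $K_0$ is negative. If $\mu$ is the smallest of their absolute values, then Proposition~\ref{P-large} shows that $tK_0$ can be a capacity matrix only when $t\mu\le2\pi/\arccosh(3/2)$.

\section{A cross-ratio argument}
\label{S-small}

In this section we prove the lower bound in Theorem~\ref{T-capacity}, by showing that the following assumption is untenable.

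\begin{assumption}
There is a sequence of circle domains $D$, with boundary circles $\Gamma_0,\ldots,\Gamma_g$ for a fixed $g\ge4$, such that $K(D)=tK_0$ with $K_0$ fixed and $t\to0$.
\end{assumption}

We omit the index of the sequence from the notation. All limits are taken along this sequence, and we discard finitely many terms or pass to a subsequence whenever it is convenient. The first step is to show that each disc becomes small compared with its distance from the others.

\begin{lem}
\label{L-shrink}
There are M\"obius coordinates $\zeta_0,\ldots,\zeta_g$ on the sphere, depending on $D$, with the following property. Let $B_m=\{|\zeta_m|\le1\}$. Then $\zeta_m\to0$ uniformly on $\Delta_m$, and $\zeta_m\to\infty$ uniformly on $B_k$ for every $k\ne m$.
\end{lem}

\begin{proof}
Fix distinct indices $m$ and $j$. Choose a coordinate in which $\Delta_m=\{|z|\le1\}$ and $\Delta_j=\{|z|\ge R\}$, and let $U=\log|z|/\log R$. If we extend $u_j$ by zero across the remaining discs, it has the same boundary values as $U$ on the annulus $1<|z|<R$. Dirichlet's principle then gives $K_{jj}\ge2\pi/\log R$, so $R\to\infty$. Since $m$ and $j$ were arbitrary, all of the inversive distances tend to infinity.

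Let $k$ be a third index. The function $U$ is harmonic on $\Delta_k$, so Green's formula gives
$$\int_{\partial D}U\,\partial_nu_k=\int_{\Gamma_k}\partial_nU=0.$$
On the left, $\Gamma_j$ contributes $K_{jk}$, the circle $\Gamma_k$ contributes at most $K_{kk}\max_{\Gamma_k}U$, and the other circles contribute nonpositive amounts. Therefore
$$\max_{\Gamma_k}U\ge-K_{jk}/K_{kk},$$
and the right-hand side is a positive constant $c$ that depends only on~$K_0$. Let $\alpha$ and $\beta$ be the least and greatest values of $|z|$ on~$\Delta_k$. We have shown that $\beta\ge R^c$, so $\beta\to\infty$. On the other hand,
$$\delta_{mk}=\frac{\alpha\beta-1}{\beta-\alpha}$$
would stay bounded on any subsequence on which $\alpha$ was bounded. So $\alpha\to\infty$.

It follows that for every $m$ there is an open round disc $V_m$ that contains $\Delta_m$, that misses the other $\Delta_k$, and in whose hyperbolic metric the diameter of $\Delta_m$ tends to~$0$.

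Now fix a coordinate $z$ in which $V_0=\{|z|>1\}$ and $\Delta_0=\{|z|\ge r_0\}$, so that $r_0\to\infty$. For $m\ne0$ let $x_m$ and $r_m$ be the center and radius of~$\Delta_m$. The disc $V_m$ misses $\Delta_0$, so it is a Euclidean disc. If $d_m$ is the distance from $x_m$ to its boundary, then the condition on hyperbolic diameters gives $r_m/d_m\to0$. Also, $d_m\le|x_m-x_k|\le2$ whenever $k\ne0,m$. Set
$$\zeta_0=\frac{\sqrt{r_0}}{z}\qquad\text{and}\qquad\zeta_m=\frac{z-x_m}{\sqrt{r_md_m}}\quad\text{for $m\ne0$}.$$
Then $\zeta_m\to0$ on~$\Delta_m$ for every $m$. For distinct nonzero $m$ and $k$, the radii of $B_m$ and $B_k$ are both $o(|x_m-x_k|)$. The discs $B_1,\ldots,B_g$ stay in a bounded set, while $B_0=\{|z|\ge\sqrt{r_0}\}$. These facts give the remaining assertion.
\end{proof}

We keep the coordinate $z$ and the points $x_1,\ldots,x_g$ from this proof, and we set $x_0=\infty$, so that $x_m\in\Delta_m$ for all~$m$. We write cross-ratios as
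$$[a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)},$$
so that $1-[a,b;c,d]=[a,c;b,d]$. The next lemma says that the cross-ratios of the $x_m$ are nearly conformal invariants of~$D$. It is important that the error is a \emph{relative} one, because the cross-ratios may tend to $0$ or to~$\infty$.

\begin{lem}
\label{L-invariance}
For each $D$ in the sequence, let $f$ be a conformal map from $D$ onto a domain in the sphere, and let $w_m$ be a point in the component of the complement of $f(D)$ that corresponds to~$\Delta_m$. Then for distinct indices $j,k,l,m$ we have
$$\frac{[w_j,w_k;w_l,w_m]}{[x_j,x_k;x_l,x_m]}\to1.$$
\end{lem}

\begin{proof}
Let $\gamma_m$ be the boundary of $B_m$, and let $B'_m$ be the closed Jordan domain bounded by $f(\gamma_m)$ that contains~$w_m$. Let $\xi_m$ be the M\"obius transformation for which $\varphi_m=\xi_m\circ f\circ\zeta_m^{-1}$ fixes $1$, $i$, and~$-1$. By Lemma~\ref{L-shrink}, the maps $\varphi_m$ are defined and injective on annuli that exhaust~$\C^*$. Conformal maps that fix three given points form a normal family~\cite[Ch.~II, \S5]{LehtoVirtanen}. Any limit is an injective meromorphic function on $\C^*$, hence a M\"obius transformation, hence the identity. So $\varphi_m$ tends to the identity, uniformly on compact subsets of~$\C^*$.

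For fixed $s<1$, the image under $\varphi_m$ of the circle of radius $s$ eventually separates $\xi_m(w_m)$ from the image of the unit circle. The image of the circle of radius $1/s$ does the same for the sets $\xi_m(B'_k)$ with $k\ne m$. Therefore
\begin{equation}
\label{EQ-target}
\xi_m(w_m)\to0,\qquad\text{and}\qquad\xi_m\to\infty\text{ uniformly on $B'_k$ for $k\ne m$}.
\end{equation}

Consider the function
$$\Phi(a,b;c,d)=\frac{[f(a),f(b);f(c),f(d)]}{[a,b;c,d]}.$$
Because $f$ is injective, $\Phi$ extends to a holomorphic function on $D^4$ with no zeros. It satisfies
\begin{equation}
\label{EQ-cocycle}
\Phi(a,b;c,d)=\Phi(c,d;a,b)\qquad\text{and}\qquad\frac{\Phi(a,b;c,d)}{\Phi(a',b;c,d)}=\Phi(a,a';c,d).
\end{equation}
For $a,b\in\gamma_m$ and $c,d\in\gamma_k$, we see that $\Phi\to1$ uniformly by computing in the coordinates $\zeta_m$ and~$\xi_m$. When $k=m$ this holds because the difference quotients of $\varphi_m$ tend to $1$ on the unit circle. When $k\ne m$, both cross-ratios tend to $1$, by Lemma~\ref{L-shrink} and~\eqref{EQ-target}.

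Let $D'$ be the compact region obtained by removing the interiors of the $B_m$ from the sphere.

\begin{claim}
Let $F$ be holomorphic and nowhere zero near $D'$, and let $0<\eta<1/2$. Suppose $|F(a)/F(a')-1|\le\eta$ whenever $a$ and $a'$ lie on the same circle~$\gamma_m$. Then $F$ has a logarithm on $D'$, and the image of this logarithm has diameter at most $4(g+1)\eta$.
\end{claim}

Indeed, $F$ has winding number $0$ along each $\gamma_m$, so it has a logarithm. The image of each $\gamma_m$ under $\log F$ lies in a closed disc of radius~$2\eta$. By the argument principle, $\log F$ takes no value on $D'$ outside the union of these $g+1$ discs. The claim follows because $D'$ is connected.

We apply the claim twice, using~\eqref{EQ-cocycle} each time. First take $F(a)=\Phi(a,b;c,d)$, with $b\in D'$ and with $c$ and $d$ on the same circle. This shows that $\Phi\to1$ uniformly for $a,b\in D'$ and for such $c$ and~$d$. Then take $F(c)=\Phi(a,b;c,d)$, with $a,b,d\in D'$. This shows that $\Phi\to1$ uniformly on~$(D')^4$.

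Choose a point $z_m$ on each~$\gamma_m$. We now know that the ratio of a cross-ratio of the $f(z_m)$ to the corresponding cross-ratio of the $z_m$ tends to~$1$. Replace the $z_m$ by the $x_m$, one at a time. Each replacement multiplies the cross-ratio by a factor $[x_m,z_m;c,d]$ in which $c$ and $d$ lie in discs $B_k$ with $k\ne m$, and this factor tends to $1$ by Lemma~\ref{L-shrink}. In the same way, \eqref{EQ-target} allows us to replace the $f(z_m)$ by the~$w_m$.
\end{proof}

Up to this point we have used only the orders of magnitude of the entries of~$K(D)$. The next lemma uses the fact that $K(D)$ is \emph{exactly} proportional to~$K_0$.

\begin{lem}
\label{L-dichotomy}
Let $X=[x_j,x_k;x_l,x_m]$, where $j,k,l,m$ are distinct, and suppose $X$ tends to a limit in~$\C^*$. Then $|X|\to1$. If the limit of $X$ is $1$, then $\re(1-X)=o(|1-X|)$.
\end{lem}

\begin{proof}
There is a conformal map $f$ from $D$ onto an annulus centered at $0$ with concentric circular slits removed, such that $\Gamma_j$ corresponds to the inner circle and $\Gamma_k$ to the outer circle~\cite[Ch.~6, \S5.1]{Ahlfors}. The function $\log|f|$ takes a constant value $c_n$ on each $\Gamma_n$, so it equals $\sum c_nu_n$. Its outward flux is $-2\pi$ through $\Gamma_j$, is $2\pi$ through $\Gamma_k$, and is $0$ through the other circles. By~\eqref{EQ-flux}, the vector $c=(c_0,\ldots,c_g)$ satisfies
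$$tK_0c=2\pi(e_k-e_j),$$
where the $e_n$ are the standard basis vectors. The kernel of $K_0$ consists of the constant vectors, so $c_l-c_m=\kappa/t$ for a real number $\kappa$ that does not vary along the sequence.

Apply Lemma~\ref{L-invariance} with $w_j=0$, with $w_k=\infty$, and with the other $w_n$ on the slits. Set $W=[w_j,w_k;w_l,w_m]=w_l/w_m$. Since $1-W$ and $1-X$ are also cross-ratios, we find that
$$|W|=e^{\kappa/t},\qquad\frac WX\to1,\qquad\text{and}\qquad\frac{1-W}{1-X}\to1.$$
Thus $W$ has a limit in~$\C^*$. Because $t\to0$, this forces $\kappa=0$, so that $|W|=1$ for every $D$ in the sequence. This gives the first statement. It also gives $\re(1-W)=|1-W|^2/2$, from which the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T-capacity}}]
The upper bound was proved in Section~\ref{S-large}, so it remains to derive a contradiction from the Assumption. We will use only the five points $x_0=\infty$ and $x_1,\ldots,x_4$. An affine change of variable does not affect their cross-ratios, so we may assume that $x_1=0$ and that $\{x_1,\ldots,x_4\}$ has diameter~$1$. After passing to a subsequence, we may also assume that each of these four points $x_j$ has a limit $p_j$, that all ratios of their differences have limits in the Riemann sphere, and that each unit vector $(x_j-x_k)/|x_j-x_k|$ has a limit~$e_{jk}$.

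For distinct $k,l,m$ in $\{1,2,3,4\}$ and $X=[\infty,x_k;x_l,x_m]$, we have
$$X=\frac{x_k-x_m}{x_k-x_l}\qquad\text{and}\qquad1-X=\frac{x_m-x_l}{x_k-x_l}.$$
The two longest sides of a triangle always have comparable lengths. Lemma~\ref{L-dichotomy} therefore shows that each triangle formed from $x_1,\ldots,x_4$ behaves in one of two ways:
\begin{itemize}
\item[(1)] its three sides have comparable lengths, and its shape tends to that of an equilateral triangle; or
\item[(2)] one side is negligible compared with the other two, and in the limit it is perpendicular to them.
\end{itemize}
In neither case are the three limiting directions parallel. The points $p_1,\ldots,p_4$ are not all equal, so up to relabeling there are four cases.

\smallskip
\emph{Case} 1: \emph{The $p_j$ are distinct.} By (1), they are four mutually equidistant points in the plane, which is impossible.

\smallskip
\emph{Case} 2: \emph{$p_1=p_2$, and $p_1$, $p_3$, $p_4$ are distinct.} By (1), the triangle $p_1p_3p_4$ is equilateral. By (2), the vector $e_{12}$ is perpendicular to two of its sides, which is impossible.

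\smallskip
\emph{Case} 3: \emph{$p_1=p_2=p_3\ne p_4$.} By (2), the vectors $e_{12}$, $e_{13}$, and $e_{23}$ are all perpendicular to $p_4-p_1$. They are therefore parallel, and the triangle $x_1x_2x_3$ satisfies neither (1) nor~(2).

\smallskip
\emph{Case} 4: \emph{$p_1=p_2\ne p_3=p_4$.} Let $v=p_3-p_1$, which is a unit vector. By (2), each of $e_{12}$ and $e_{34}$ is $\pm iv$. The cross-ratio $X=[x_1,x_2;x_3,x_4]$ tends to $1$, and
$$1-X=\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_4)(x_3-x_2)}.$$
Thus $(1-X)/|1-X|$ tends to $e_{12}e_{34}/(-v^2)=\pm1$. This contradicts the second statement of Lemma~\ref{L-dichotomy}.

\smallskip
Every case leads to a contradiction, so the Assumption is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors, \emph{Complex analysis}, third ed., McGraw-Hill, New York, 1979.

\bibitem{Beauville}
A.~Beauville, Some surfaces with maximal Picard number, \emph{J. \'Ec. polytech. Math.} \textbf{1} (2014), 101--116.

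\bibitem{Borel}
A.~Borel, Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem, \emph{J. Differential Geom.} \textbf{6} (1972), 543--560.

\bibitem{BHPS}
T.~Bouchet, J.~Hanselman, A.~Pieper, and S.~Schiavone, Mumford-type Shimura curves contained in the Torelli locus, preprint, arXiv:2510.00093.

\bibitem{Chen}
J.~Chen, On the Coleman--Oort conjecture, preprint, arXiv:2612.29287.

\bibitem{Conway}
J.~B. Conway, \emph{Functions of one complex variable II}, Grad. Texts in Math. \textbf{159}, Springer, New York, 1995.

\bibitem{ConwaySloane}
J.~H. Conway and N.~J.~A. Sloane, Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices, \emph{Proc. Roy. Soc. London Ser. A} \textbf{436} (1992), 55--68.

\bibitem{EkedahlSerre}
T.~Ekedahl and J.-P. Serre, Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{317} (1993), 509--513.

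\bibitem{GrossHarris}
B.~H. Gross and J.~Harris, Real algebraic curves, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{14} (1981), 157--182.

\bibitem{Igusa:forms}
J.~Igusa, Schottky's invariant and quadratic forms, in \emph{E.~B. Christoffel}, Birkh\"auser, Basel, 1981, 352--362.

\bibitem{Igusa:divisor}
J.~Igusa, On the irreducibility of Schottky's divisor, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1981), 531--545.

\bibitem{Kani}
E.~Kani, The moduli spaces of Jacobians isomorphic to a product of two elliptic curves, \emph{Collect. Math.} \textbf{67} (2016), 21--54.

\bibitem{Kneser}
M.~Kneser, Lineare Relationen zwischen Darstellungsanzahlen quadratischer Formen, \emph{Math. Ann.} \textbf{168} (1967), 31--39.

\bibitem{Kukulies}
S.~Kukulies, On Shimura curves in the Schottky locus, \emph{J. Algebraic Geom.} \textbf{19} (2010), 371--397.

\bibitem{Lange}
H.~Lange, Principal polarizations on products of elliptic curves, in \emph{The geometry of Riemann surfaces and abelian varieties}, Contemp. Math. \textbf{397}, Amer. Math. Soc., Providence, 2006, 153--162.

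\bibitem{LehtoVirtanen}
O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, second ed., Springer, New York, 1973.

\bibitem{LuZuo}
X.~Lu and K.~Zuo, The Oort conjecture on Shimura curves in the Torelli locus of curves, \emph{J. Math. Pures Appl.} \textbf{123} (2019), 41--77.

\bibitem{Milne}
J.~S. Milne, Jacobian varieties, in \emph{Arithmetic geometry}, Springer, New York, 1986, 167--212.

\bibitem{MoonenOort}
B.~Moonen and F.~Oort, The Torelli locus and special subvarieties, in \emph{Handbook of moduli, Vol.~II}, International Press, Somerville, 2013, 549--594.

\bibitem{OortUeno}
F.~Oort and K.~Ueno, Principally polarized abelian varieties of dimension two or three are Jacobian varieties, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{20} (1973), 377--381.

\bibitem{PoorYuen}
C.~Poor and D.~S. Yuen, Restriction of Siegel modular forms to modular curves, \emph{Bull. Austral. Math. Soc.} \textbf{65} (2002), 239--252.

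\bibitem{ViehwegZuo}
E.~Viehweg and K.~Zuo, A characterization of certain Shimura curves in the moduli stack of abelian varieties, \emph{J. Differential Geom.} \textbf{66} (2004), 233--287.

\end{thebibliography}

\end{document}
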